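# Survival of Magnetic Long-Range Order at Small Hole Density in the Layered $t$–$J$ Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Magnetic order in a stack of weakly coupled $t$–$J$ planes is studied at zero temperature, without spin-wave or diagrammatic approximations. We prove that the critical hole density for the loss of magnetic long-range order is strictly positive for every $t/J$, provided the in-plane exchange contains a weak, exponentially decaying correction that is either random or fixed by static lattice relaxation. At hole density $x$ this correction may be as small as $e^{-{\rm const}/x}$. The ordered moment is static, does not fall appreciably below its undoped value, and lies at wave vectors close to $(\pi,\pi)$. Without any correction, order is shown to persist over at least $e^{{\rm const}/x}$ layers.

---

A few percent of holes remove the Néel state of the copper oxides, yet static incommensurate magnetism is observed beyond that point [1]. Whether mobile holes melt the ordered moment or only rearrange it has been examined mostly in the $t$–$J$ model, using spin waves and noncrossing diagrams. Igarashi and Fulde [2] found complete softening of the spin waves near 12% doping. Self-consistent treatments give smaller values [3,4]. Kyung [4], working on a $20\times20$ lattice at $J/t=0.4$, placed the loss of order between 0.95% and 2.93%, and attributed it to the Fermi velocity overtaking the spin-wave velocity. Other authors find an instability toward a spiral at any doping [5,6], and in a recent conserving calculation the critical doping vanishes with the broadening of the hole levels [7]. Density-matrix renormalization favors stripes [8].

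Néel order has been proved for Heisenberg antiferromagnets [9,10], recently including spin $1/2$ on the square lattice [11], and for the half-filled Hubbard model at strong coupling [12]. None of these proofs allows a finite density of mobile holes, whose hopping destroys both reflection positivity and the Marshall sign rule. In this paper we obtain a lower bound on the critical doping at arbitrary $t/J$. We use the layered structure of the cuprates: if holes stay in their planes, reflection positivity survives along the $c$ axis. One direction is normally too little to give order, and our main task is to overcome this.

We take $M$ planes of $L\times L$ sites with periodic boundaries, $M$ even and $L$ a power of two. The Hamiltonian is

$$H=\sum_z K_z+J_\perp\sum_{i,z}{\bf S}_{iz}\cdot{\bf S}_{i,z+1},\tag{1}$$

$$K_z=-t\sum_{\langle ij\rangle,\sigma}(\hat c^\dagger_{iz\sigma}\hat c_{jz\sigma}+{\rm h.c.})+J\sum_{\langle ij\rangle}{\bf S}_{iz}\cdot{\bf S}_{jz}+\sum_{i<j}u_{ij}\,{\bf S}_{iz}\cdot{\bf S}_{jz}-\mu N^h_z .\tag{2}$$

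Double occupancy is excluded, $N^h_z$ counts the holes in plane $z$, and $0<J_\perp\le J$. The corrections $u_{ij}$ have the scale

$$\epsilon_{ij}=\epsilon\,e^{-|i-j|/\ell},\qquad \ell\ge1,\qquad 0\le\epsilon\ell^2\le J,$$

where distances and wave vectors are measured in the maximum norm. We treat two cases.

- **(R) Generic couplings.** The $u_{ij}$ are independent and uniform on $[-\epsilon_{ij},\epsilon_{ij}]$, and are the same in all planes.
- **(S) Static exchange striction.** Each pair in each plane has a classical variable $u$ with elastic energy $u^2/2\epsilon_{ij}$, and the total energy is minimized. This model has no disorder. By Lemma 1 below, some minimizer is the same in all planes, and we use such minimizers.

Both cases preserve spin-rotation symmetry. For $\epsilon=0$ we set $u=0$, which is the plain layered $t$–$J$ model.

For given $u$, the bracket $\langle\cdot\rangle$ denotes a mixture of ground states invariant under translation along $c$. An overbar averages over $u$, in case (S) over minimizers and their translates. The mixtures are chosen so that the averaged state is translation invariant. The averaged or minimized energy is concave in $\mu$, so every mean hole density $x$ is realized, if necessary by mixing the ground states with fewest and most holes. We let $L,M\to\infty$ at fixed $x$ along any sequence on which the averages converge.

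Let ${\bf N}_{iz}=(-1)^{i_1+i_2+z}{\bf S}_{iz}$. The structure factor is the positive measure $\nu$ defined by

$$\overline{\langle{\bf N}_{00}\cdot{\bf N}_{iz}\rangle}=\int e^{{\rm i}({\bf q}\cdot i+q_zz)}\,d\nu({\bf q},q_z).$$

Wave vectors are thus measured from $(\pi,\pi,\pi)$. For $n$ a power of two, put

$$Q(n)=\overline{\Big\langle\Big|\frac1n\sum_{z=1}^n{\bf N}_{iz}\Big|^2\Big\rangle}=\int F_n(q_z)\,d\nu,\qquad F_n(q)=\frac{\sin^2(nq/2)}{n^2\sin^2(q/2)}.\tag{3}$$

As $n$ doubles, $Q(n)$ decreases to the squared ordered moment $Q(\infty)=\nu(q_z=0)$. This order parameter detects Néel, spiral and stripe order alike.

Our reference value $m_0^2$ is the infimum of the Bragg weight at $(\pi,\pi)$, summed over spin components, among translation-invariant states of one undoped plane that minimize the Heisenberg energy per site. The computer-assisted theorem of Ref. [11], applied to all such states in Corollary 1.3 and Sec. 23 of Ref. [12], gives at least $0.00076$ per component after symmetry averaging. Hence $m_0^2\ge0.00228$. Monte Carlo calculations give a weight near $0.094$ [13].

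We abbreviate

$$W=J+|t|,\qquad g=\sqrt{W/J_\perp},\qquad \delta=Wx+\epsilon\ell^2,\qquad \Lambda=1+\ln\frac W\epsilon+\frac g{\ell^2}.$$

**Theorem.** *For each $0<\eta<1$ there is a $c>0$, depending only on $\eta$, such that the following holds for $0<J_\perp\le cJ$ and every $t$.*

*(a) In cases (R) and (S), if $\epsilon>0$ and $\delta\le cJ/(g\Lambda)$, then*

$$\nu\big(q_z=0,\ |{\bf q}|\le c^{-1}\sqrt{\delta/J}\,\big)\ \ge\ m_0^2-\eta .\tag{4}$$

*(b) If $\epsilon=0$ and $0<Wx\le cJ$, then $Q(n)\ge m_0^2-\eta$ whenever $\ln n\le cJ/(gWx)$.*

Take $\eta=m_0^2/2$. For every sufficiently small $\epsilon>0$, the doping at which magnetic long-range order is lost then obeys

$$x_c\ \ge\ \frac{c}{2\Lambda}\,\frac JW\sqrt{\frac{J_\perp}W}\ >0.\tag{5}$$

At a given small $x$, part (a) permits $\epsilon$ as small as $We^{-cJ/(4gWx)}$.

The proof first establishes order on a large square in one plane, and then carries it along $c$ over an exponentially long distance. Beyond that distance, the holes might conceivably divide the crystal into decoupled columns, each disordered like a spin chain. The corrections $u_{ij}$ serve only to exclude this possibility. Below, $C$ denotes absolute constants and $E_0$ a lowest eigenvalue.

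We need two standard tools, which we prove in the form required. The first combines Gaussian domination [9,10] with the chessboard estimate [14].

**Lemma 1.** *Let $K_1,\dots,K_M$ be layer Hamiltonians that are time-reversal invariant and even in the fermion operators. For a spin component $\alpha$ and real sources $h$, let $E(K_1,\dots,K_M;h)$ be the lowest eigenvalue of*

$$\sum_zK_z+\sum_{i,z}\Big[J_\perp{\bf S}_{iz}\cdot{\bf S}_{i,z+1}-h_{iz}(S^\alpha_{iz}+S^\alpha_{i,z+1})+\frac{h_{iz}^2}{2J_\perp}\Big].$$

*Then $E(K_1,\dots,K_M;h)\ge M^{-1}\sum_zE(K_z,\dots,K_z;0)$.*

*Proof.* Every term is even within each layer, so the layers form an ordinary tensor product. Cut the ring into equal halves. The Hamiltonian becomes $H_1+H_2-\sum X\otimes Y$, with one Hermitian pair for each cut bond and spin component $\beta$:

$$X=\sqrt{J_\perp}\,(S^\beta-\delta_{\alpha\beta}h/J_\perp),\qquad Y=-\sqrt{J_\perp}\,S'^\beta .$$

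Here $S$ lies in the first half and $S'$ in the second. The remainders $-hS^\alpha+h^2/2J_\perp$ are included in $H_1$.

Let $\sum_k\lambda_k|k\rangle|k'\rangle$ be the Schmidt decomposition of a ground state. Then

$$\langle X\otimes Y\rangle=\sum_{kl}\lambda_k\lambda_lX_{kl}Y_{kl}\le\tfrac12\sum_{kl}\lambda_k\lambda_l\big(|X_{kl}|^2+|Y_{kl}|^2\big).$$

Let $\Theta$ be reflection combined with time reversal. In the state $\sum_k\lambda_k|k\rangle\,\Theta|k\rangle$, the operator $X\otimes\Theta X\Theta^{-1}$ has expectation $\sum\lambda_k\lambda_l|X_{kl}|^2$, and similarly for $Y$. Therefore $E$ is at least the mean of the ground-state energies of the two rings made by doubling each half.

Since $\Theta$ reverses spins, a cut bond of the first doubled ring contains

$$J_\perp\Big(S^\alpha-\frac h{J_\perp}\Big)\Big(S'^\alpha+\frac h{J_\perp}\Big)-hS^\alpha+hS'^\alpha+\frac{h^2}{J_\perp}=J_\perp S^\alpha S'^\alpha .$$

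Thus neither doubled ring has sources on the cut.

Consider the finitely many rings built from the given layers, with zero or $\pm h_{\cdot z}$ on each junction. Choose one that minimizes the left side of the claimed inequality minus its right side. Its doubled rings are also minimizers. Take a run of identical layers with no sources between them, and double the half that ends with this run. The run doubles in length. Repetition gives a uniform ring without sources, for which the difference is zero. ∎

**Lemma 2.** *Let $A$ be Hermitian, with $E_0(H+sA)\ge E_0(H)+bs-\chi s^2/2+o(s^2)$ as $s\to0$. Then every ground state of $H$ has $\langle A\rangle=b$ and*

$$\langle(A-b)^2\rangle\le\tfrac12\sqrt{\chi\,\|[A,[H,A]]\|}.\tag{6}$$

*Proof.* Put $A'=A-b$ and apply $1-\kappa sA'$ to the ground state. In this trial vector, $H-E_0+sA'$ has expectation

$$s\langle A'\rangle+s^2\big(\tfrac12\kappa^2\langle[A,[H,A]]\rangle-2\kappa\langle A'^2\rangle\big)+O(s^3).$$

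This is at least $-\chi s^2/2+o(s^2)$. The linear term must vanish, and optimizing $\kappa$ gives Eq. (6). ∎

We first apply the lemmas to the relative orientation of two spins in a plane, taking $\epsilon>0$. Let $A=\sum_{z=1}^n{\bf S}_{iz}\cdot{\bf S}_{jz}$ with $i\ne j$.

In case (S), minimality under a shift of $u_{ij}$ by $s$ in these $n$ planes gives the hypothesis of Lemma 2, with $b=-nu_{ij}/\epsilon_{ij}$ and $\chi=n/\epsilon_{ij}$. Since $\langle A\rangle=b$, we have $|u_{ij}|\le\epsilon_{ij}$ in this case too. In both cases, therefore, the hopping and exchange terms touching any site have total norm at most $CW$. The $\mu$ term commutes with all spins. It follows that $\|[A,[H,A]]\|\le CWn$.

In case (R), let $e(u_{ij})=E_0(H)/M$ with the other couplings fixed. Lemma 1 gives

$$E_0(H+sA)\ge E_0(H)+n\,[e(u_{ij}+s)-e(u_{ij})].$$

The function $e$ is concave, with slopes between $-3/4$ and $1/4$. It therefore has a second-order expansion almost everywhere, and $\int(-e'')\,du_{ij}\le1$. Lemma 2 applies with $\chi=-ne''$, whose average is at most $n/2\epsilon_{ij}$.

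In both cases we obtain

$$\overline{{\rm Var}\Big(\frac1n\sum_{z=1}^n{\bf S}_{iz}\cdot{\bf S}_{jz}\Big)}\le\frac Cn\sqrt{\frac W{\epsilon_{ij}}},\tag{7}$$

where the variance is taken at fixed $u$.

Next we bound the decay of order along $c$. For a real vector $f$ on one plane, which may depend on $u$, define

$${\bf N}_f(z)=\sum_if_i{\bf N}_{iz},\qquad Q_f(n)=\Big\langle\Big|\frac1n\sum_{z=1}^n{\bf N}_f(z)\Big|^2\Big\rangle .$$

Translation invariance along $c$ gives $Q_f(n)-Q_f(2n)=\frac14\langle|{\bf A}|^2\rangle$, where

$${\bf A}=\frac1n\sum_{z=1}^n[{\bf N}_f(z+n)-{\bf N}_f(z)]=\sum_zw_z[{\bf N}_f(z+1)-{\bf N}_f(z)].$$

Here $0\le w_z\le1$ and $\sum w_z=n$. Each component of ${\bf A}$ is a source of the type in Lemma 1, so Lemma 2 applies with $b=0$ and $\chi\le n\|f\|^2/J_\perp$.

For an operator linear in the spins, the double commutator is bounded by $CW$ times the sum of the squared coefficients. That sum is $2\|f\|^2/n$. Hence $\langle|{\bf A}|^2\rangle\le Cg\|f\|^2$, and summing over doublings gives

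$$Q_f(n)-Q_f(n')\le Cg\,\|f\|^2\ln(n'/n),\qquad n'\ge n.\tag{8}$$

This holds at any doping, and also for $\epsilon=0$.

The logarithm in Eq. (8) is the usual divergence of a quantum chain. We now remove it, which is the central step. We claim that for $\epsilon>0$, at any doping, and for $n\ge\max\{4,(W/\epsilon)^2\}$,

$$Q(n)-Q(\infty)\le C\sqrt{\frac g{\ell^2\ln n}}+Cn^{-1/8}.\tag{9}$$

The idea is that Eq. (7) nearly fixes all scalar products of spins in a large square. A spin has only three components, so the slowly varying part of the configuration is confined to a few fixed patterns. Equation (8) is needed only for those.

Fix $u$ and an $R\times R$ square $D$. We replace operators by classical vectors through a coherent-state measurement [15], a device also used in Ref. [12]. On an empty site, record $\boldsymbol\sigma_{iz}=0$. On an occupied site, measure with the resolution of unity $|{\bf e}\rangle\langle{\bf e}|\,d^2{\bf e}/2\pi$ and record $\boldsymbol\sigma_{iz}=\frac32(-1)^{i_1+i_2+z}{\bf e}$. Denote the mean over outcomes by $\mathsf E$.

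Because $\int{\bf e}\,|{\bf e}\rangle\langle{\bf e}|\,d^2{\bf e}/2\pi=\frac23{\bf S}$, products of records on distinct sites have the same means as the corresponding products of ${\bf N}$. On a single site, $\langle|{\bf N}|^2\rangle\le\mathsf E|\boldsymbol\sigma|^2\le9/4$.

For $i,j\in D$ define

$$v^\alpha_i=\frac1{Rn}\sum_{z=1}^n\sigma^\alpha_{iz},\qquad G_{ij}=\frac1{R^2n}\sum_{z=1}^n\boldsymbol\sigma_{iz}\cdot\boldsymbol\sigma_{jz},\qquad\Gamma=\mathsf EG .$$

The matrix $G$ is positive, with trace at most $9/4$. The Cauchy–Schwarz inequality gives $v^\alpha(v^\alpha)^T\le G$ for each $\alpha$.

For $i\ne j$, the variance of $R^2G_{ij}$ differs from the quantum variance in Eq. (7) only through terms with equal $z$, which contribute $O(1/n)$. For $i=j$ the variance is bounded. In the Hilbert–Schmidt norm, therefore,

$$\overline{\mathsf E\|G-\Gamma\|_{\rm HS}^2}\le C\Delta^2,\qquad\Delta^2=\frac1{R^2}+\frac1n\sqrt{\frac W\epsilon}\;e^{(R-1)/2\ell}.\tag{10}$$

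Let $f_1,f_2,\dots$ be real orthonormal eigenvectors of $\Gamma$, in order of decreasing eigenvalue. They do not depend on the measurement outcome. Let $\Pi$ project off the first $p$ of them, so that $\|\Pi\Gamma\Pi\|\le9/[4(p+1)]$. Then

$$\|\Pi v^\alpha\|^2=\|\Pi v^\alpha(v^\alpha)^T\Pi\|\le\|\Pi G\Pi\|\le\|\Pi\Gamma\Pi\|+\|G-\Gamma\|_{\rm HS}.$$

Passing from operators to records can only increase the single-site terms, whose coefficients $\Pi_{ii}$ are nonnegative. Hence

$$\frac1{R^2}\sum_{k>p}Q_{f_k}(n)\le\sum_\alpha\mathsf E\|\Pi v^\alpha\|^2\le3\|\Pi\Gamma\Pi\|+3\,\mathsf E\|G-\Gamma\|_{\rm HS}.\tag{11}$$

Since the $f_k$ form a basis, $Q(n')=\overline{R^{-2}\sum_kQ_{f_k}(n')}$ for every $n'$. Use Eq. (8) for $k\le p$. For $k>p$, use Eqs. (10) and (11) together with $Q_{f_k}(n^2)\ge0$. The result is

$$Q(n)-Q(n^2)\le C\Big(\frac{pg\ln n}{R^2}+\frac1{p+1}+\Delta\Big).\tag{12}$$

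This holds on all sufficiently large lattices, and so in the limit.

Choose $R=\lceil\ell\ln n\rceil$ and $p=\lfloor R/\sqrt{g\ln n}\rfloor$. Then $\Delta^2\le R^{-2}+\sqrt{W/\epsilon n}\le R^{-2}+n^{-1/4}$. The right side of Eq. (12) is thus bounded by that of Eq. (9). Apply this at $n,n^2,n^4,\dots$. The bounds decrease at least geometrically, and their sum proves Eq. (9).

It remains to establish order on a large square in one plane. This is the only place where small doping is used. Let $H_0$ be the $J$ and $J_\perp$ part of $H$, and $E_H$ its ground-state energy without holes.

For $x\le1/2$, comparison with the lattice containing no electrons gives $\mu(1-x)\le CW$. The hopping energy is at most $4|t|$ per hole in magnitude, and the $u$ terms are at most $C\epsilon\ell^2$ per site. Comparison with the undoped ground state then gives

$$\overline{\langle H_0\rangle}\le E_H+C\delta\,L^2M.\tag{13}$$

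Now put a maximally mixed spin on every empty site of the averaged state. This yields a translation-invariant state $\omega$ of the undoped lattice. It has the same spin correlations between distinct sites, so it also satisfies Eq. (13).

For $r$ a power of two, tile the planes with parallel $2r\times r$ rectangles $d$. Let $y_d$ be the difference between the averages of $N^\alpha$ over the two squares of $d$. It is a combination of nearest-neighbor differences of $N^\alpha$ along the long side, with squared coefficients summing to at most one. Apply Lemma 1 to the undoped $H_0$ in that direction, with $J$ in place of $J_\perp$. For all real $s_d$,

$$H_0-E_H\ge J\sum_d\big(s_dy_d-\tfrac12s_d^2\big).\tag{14}$$

Measure the commuting operators $y_d$ weakly, with Kraus operators $(2\pi/r)^{-1/4}e^{-r(s_d-y_d)^2/4}$. Use Eq. (14) in the state belonging to each outcome. The outcome $s_d$ equals $y_d$ plus independent noise of variance $1/r$. The right side therefore averages to $\frac J2[\omega(y_d^2)-1/r]$ per rectangle.

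In the $S^\alpha$ basis, the measurement multiplies a spin-exchange term by $\exp[-r\sum_d(y_d-y_d')^2/8]$, where $y_d$ and $y'_d$ are the values before and after the exchange. As $\sum_d(y_d-y_d')^2\le4/r^4$, the mean energy rises by at most $CJ/r^3$ per site. Each rectangle has $2r^2$ sites, so

$$\omega(y_d^2)\le C\big(1/r+r^2\delta/J\big).\tag{15}$$

Let $P(r)$ be the mean square, in $\omega$, of the average of ${\bf N}$ over an $r\times r$ square. The difference $P(r)-P(2r)$ is $1/16$ of the summed mean-square differences among the four subsquares. It is therefore bounded by a multiple of the right side of Eq. (15). Summing over doublings from $r_0$ to $r$,

$$P(r)\ge P(r_0)-C/r_0-Cr^2\delta/J .\tag{16}$$

Fix a power of two $r_0\ge1/\eta$. By Eq. (13), in the thermodynamic limit the energy per site of one plane exceeds the Heisenberg minimum by at most $C(\delta+J_\perp)\le CcJ$. If $c$ is small enough, this forces $P(r_0)\ge m_0^2-\eta$. Otherwise a weak limit of counterexamples would be a translation-invariant minimizer with $P(r_0)<m_0^2$. That is impossible, because $P(r_0)$ is at least the Bragg weight.

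We can now complete the proof of the theorem. Let $r$ be the largest power of two with $r^2\le\eta J/\delta$, which exceeds $r_0$ for small $c$. Define

$$I(n)=\int F_r(q_1)F_r(q_2)F_n(q_z)\,d\nu .$$

This is $\overline{Q_f(n)}$ for $f=r^{-2}$ on an $r\times r$ square, so $\|f\|^2=r^{-2}\le4\delta/\eta J$. Also, $I(1)$ differs from $P(r)$ by at most $x$. Equations (8) and (16) give

$$I(n)\ge m_0^2-C\eta-\frac{Cg\delta\ln n}{\eta J}.\tag{17}$$

Since $Q(n)\ge I(n)$, part (b) follows by taking $c\le\eta^2$ and rescaling $\eta$.

For part (a), let $n$ be the smallest power of two with $\ln n\ge8\Lambda/\eta^2$. The last term in Eq. (17) is then at most $C\eta$ if $c\le\eta^4$. Equation (9) applies and gives

$$I(n)-I(\infty)\le Q(n)-Q(\infty)\le C\eta .$$

Thus $I(\infty)\ge m_0^2-C\eta$. Only $q_z=0$ contributes to $I(\infty)$, and $F_r(q_1)F_r(q_2)\le\eta$ when $|{\bf q}|>\pi/(r\sqrt\eta)$. Removing that region and rescaling $\eta$ proves Eq. (4). ∎

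The order found here also extends within the planes. Take $p=0$ in Eq. (11) and let $n\to\infty$ at fixed $R$. This gives $Q(\infty)\le3\overline{\|\Gamma\|}+C/R$. Bounding the operator norm by the Hilbert–Schmidt norm, we find

$$\liminf_{R\to\infty}\frac1{R^4}\sum_{i,j\in D}\overline{\langle{\bf S}_{i0}\cdot{\bf S}_{j0}\rangle^2}\ge\frac{Q(\infty)^2}9>0\tag{18}$$

under the conditions of part (a), with $\eta<m_0^2$.

The order is also static. For the spin averaged over $n$ layers in Eq. (3), the first frequency moment is half a double commutator, and so is at most $CW/n$. The weight in Eq. (4) therefore lies at zero frequency. For $\epsilon=0$, the same bound and part (b) place weight at least $m_0^2-2\eta$ below the frequency $(CW/\eta)\,e^{-cJ/(gWx)}$.

The hopping entered the proof only through its symmetries, its short range within a plane, and its bound per hole. The theorem thus also holds with real $t'$ and $t''$ hopping, three-site terms, or the density term $-\frac J4n_in_j$, once their amplitudes are added to $W$ and constants are dropped.

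These results constrain the interpretation of the soft long-wavelength mode found in Refs. [3,4,7]. In that approach an instability of the Néel state marks the end of the calculation, and the fate of the moment is left open. Equation (4) assumes nothing about quasiparticles, Fermi velocities or the stability of that state. Even if the instability sets in at infinitesimal doping, in the present model it cannot remove the Bragg weight. It can only move it by $O(\sqrt{\delta/J})$ in the plane.

Several questions remain open. We do not decide whether the order is commensurate. The constant $c$ comes partly from a compactness argument, so Eq. (5) does not test the numerical window of Ref. [4]. We require $J_\perp>0$ and no interlayer hopping. For exactly $\epsilon=0$ we obtain an exponentially long range of order, but not an infinite one.

In summary, magnetic long-range order in the layered $t$–$J$ model survives a finite density of mobile holes at every $t/J$, given weak generic or magnetoelastic corrections to the exchange. Without them it persists over distances and times exponentially large in $1/x$. The new ingredient is Eq. (9), which obtains three-dimensional order from reflection positivity in a single direction.

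---

[1] M. A. Kastner, R. J. Birgeneau, G. Shirane, and Y. Endoh, Rev. Mod. Phys. **70**, 897 (1998); S. Wakimoto *et al.*, Phys. Rev. B **60**, R769 (1999).

[2] J. Igarashi and P. Fulde, Phys. Rev. B **45**, 12357 (1992).

[3] A. Sherman and M. Schreiber, Phys. Rev. B **48**, 7492 (1993).

[4] B. Kyung, *Evolution of Hole and Spin Dynamics in High $T_c$ Superconductors within the Small Hole Density Limit of the $t$–$J$ Model*, arXiv preprint (March 1998).

[5] B. I. Shraiman and E. D. Siggia, Phys. Rev. Lett. **62**, 1564 (1989).

[6] O. P. Sushkov and V. N. Kotov, Phys. Rev. B **70**, 024503 (2004).

[7] R. Andrei, I. Morera, J. B. Curtis, I. Bloch, and E. Demler, arXiv:2604.15234. See also M. Callsen, J. H. Nyhegn, K. K. Nielsen, and G. M. Bruun, arXiv:2604.14039.

[8] S. R. White and D. J. Scalapino, Phys. Rev. Lett. **80**, 1272 (1998).

[9] F. J. Dyson, E. H. Lieb, and B. Simon, J. Stat. Phys. **18**, 335 (1978).

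[10] T. Kennedy, E. H. Lieb, and B. S. Shastry, J. Stat. Phys. **53**, 1019 (1988).

[11] N. Chadha, T. Wang, P. A. Nosov, M. G. Scheer, and E. Khalaf, arXiv:2611.03241.

[12] A. Mishra and A. Senthilkumar, arXiv:2612.23527. This work also uses the energy cost of reweighting a state by local spin measurements, as we do for Eq. (15).

[13] A. W. Sandvik, Phys. Rev. B **56**, 11678 (1997).

[14] J. Fröhlich, R. Israel, E. H. Lieb, and B. Simon, Commun. Math. Phys. **62**, 1 (1978). The further idea behind Eq. (7), that averaging over weak random couplings suppresses fluctuations of the conjugate observables, comes from M. Aizenman and J. Wehr, Commun. Math. Phys. **130**, 489 (1990), and S. Ghirlanda and F. Guerra, J. Phys. A **31**, 9149 (1998).

[15] E. H. Lieb, Commun. Math. Phys. **31**, 327 (1973).
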